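\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\CE}{\mathcal{C}_M^{\mathrm{exp}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cross}{cross}

\newtheorem{thm}[subsubsection]{Theorem}
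\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\title[Motivic integration by Riemann sums]{Motivic integration and Mellin transforms by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the motivic integral of Cluckers, Loeser, Nguyen and Vermeulen. We prove stability under integration, Fubini--Tonelli, change of variables, and injectivity of the motivic Mellin transform. The integral is defined from Riemann sums over residue rings, without ordering the variables, and the additive character is removed by passing to Fourier coefficients. The original integration theorem needs three corrections, which we justify by examples.
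\end{abstract}

\maketitle

\section{Introduction}

Motivic integration began, with Kontsevich and Denef--Loeser \cite{DL}, as a way to measure sets of arcs through their truncations. Integrals with parameters were constructed by Cluckers and Loeser \cite{CL08}, who then added additive characters \cite{CL10} and mixed characteristic \cite{CL15}. Cluckers and Halupczok \cite{CHeval,CHcor} simplified this theory by showing that its functions are determined by their values. A parallel theory, with other value rings, is due to Hrushovski and Kazhdan \cite{HK} and was recently extended by Stout and Vermeulen \cite{SV}. See \cite{Csurv} for a survey.

In \cite{CLNV}, Cluckers, Loeser, Nguyen and Vermeulen introduce a class $\CE$ of motivic functions with both additive and multiplicative characters. Their main theorem \cite[5.4.2, 5.4.4, 5.4.6, 5.4.8, 5.4.10, 5.4.11]{CLNV} says that this class carries an integral, is stable under integration, and satisfies Fubini--Tonelli and change of variables. As in the earlier constructions, they integrate one variable at a time and then remove the dependence on choices. This uses the Jacobian property with compatible decompositions of domain and image, a computation on bi-cells, a lifting lemma for arguments of the additive character, an analysis of torsion coefficients, and a factorization of bijections into maps in one variable.

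The purpose of this paper is to give a proof which needs none of these. It rests on two observations. First, the language contains all residue rings, so a step function has a Riemann sum, for which Fubini's theorem is tautological. General integrals can be defined from Riemann sums with no order on the variables, and every adapted cell decomposition then computes the same value. Second, a function with additive character has canonical Fourier coefficients without additive character. This reduces the exponential case to the plain one with an extra parameter.

The theorem is not correct exactly as printed in \cite{CLNV}, and we prove it with the following three changes.
\begin{enumerate}
\item We invert $1-\fm$ for every monomial $\fm\neq1$ in $\LL$ and the $T_j$. With the original denominators, stability fails for $\sum_{z=0}^nT_0^z$ (Example~\ref{ex:den}). The original value rings embed in ours.
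\item We admit some oscillatory improper integrals. With the original definition, integrability depends on the order of the variables (Example~\ref{ex:order}). Every function integrable in the sense of \cite{CLNV}, in any one order, is integrable in our sense and has the same integral.
\item For the axiomatic collections of fields in the appendix of \cite{CLNV}, we strengthen axiom (C2), which does not suffice even for sums over the residue field (Example~\ref{ex:points}), and we read (C5) uniformly. The basic collections $\cS_D$ and $\cS_D(x)$ need no extra hypothesis.
\end{enumerate}
We also prove injectivity of the Mellin transform \cite[5.5.2]{CLNV}. We do not revisit Fourier injectivity and inversion, specialization or transfer.

Several ingredients are borrowed. Step functions and the lattice count in the change of variables formula adapt the cylinder arguments of \cite{DL}. Twisted boxes and compactness in the residue sorts are used as in \cite{CHeval}, weak orthogonality comes from \cite{CHallp}, and the averaging trick for finite sets is taken from \cite{CHR}. The criterion in Lemma~\ref{lem:seq} is a variant of one in \cite[Section 3]{CHcor}. Exponential integrals are described by functions on $\VF/\cM$ in \cite{HK}, and a map like our $c\mapsto c^b$ is used for varieties with exponentials in \cite{ChL}. From \cite{CLNV} we take the definitions and the plan of the injectivity proof, but no result.

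Section~\ref{sec:padic} explains the method over a $p$-adic field. Sections~\ref{sec:fields} and~\ref{sec:functions} set up the framework, and Section~\ref{sec:int} defines the integral and states the results. Section~\ref{sec:geom} contains the geometry and Section~\ref{sec:proofs} the proofs. The Appendix checks our hypotheses, using Hensel minimality \cite{CHR} and Basarab's quantifier elimination.

\section{Integrals on $p$-adic fields}\label{sec:padic}

Over a $p$-adic field $K$ with residue field $k$, the construction amounts to three familiar facts, which we recall only as a guide. A locally constant function with compact support is integrated by a finite sum. A function $f$ which is locally constant almost everywhere is $L^1$ exactly when $\sum_N|\int_{A_N}f|$ converges for all disjoint compact open sets $A_N$ on which $f$ is locally constant. Finally, consider $\sum_\xi c_\xi\psi(g_\xi)$ as a function of a character $\psi$ of $K/\cM$ which is nontrivial on $k$, and extend it by zero to the other characters. Its Fourier coefficient at $b\in K/\cM$ is
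\[
\sum_{g_\xi=b}c_\xi-\frac1{\#k}\sum_{g_\xi\in b+k}c_\xi,
\]
which no longer involves $\psi$. Motivically, finite sums become classes of subsets of residue rings, and convergence becomes a condition on the denominator of a generating series.

\section{Valued fields and definable objects}\label{sec:fields}

\subsection{Language and points}
The language $\cL_D$ of \cite{CLNV} has a valued field sort $\VF$ and a value group sort $\VG$. The latter carries the Presburger language and constants $\lambda_0,\lambda_1,\dots$. A \emph{basic term} is a $\VG$-valued term without variables, such as $\ord(2)+\max(\lambda_0,\lambda_1)$. Write $\cM^r=\{x:\ord x\ge r\}$, and call its cosets \emph{balls of radius $r$}. For each basic term $t$ there is a ring sort $\RR_t=\cO/\cM^{t+1}$, which is zero if $t<0$, with an angular component $\ac_t$ and reduction maps. We write $k=\RR_0$, and $\RR_s$ for any finite product of such sorts. Division by an element of order $r$ with $\ac_t=1$ identifies $\cM^r/\cM^{r+t+1}$ with $\RR_t$, definably in $r$.

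Let $\cS_D$ consist of the henselian valued fields of characteristic zero with value group $\ZZ$, with compatible angular components and any values of the $\lambda_j$. Fix a collection $\cS$ of expansions of members of $\cS_D$ to a language $\cL$ with the same sorts. \emph{Definable} means given by one formula throughout $\cS$, and we also use this word for maps to $\VF/\cM$. A \emph{point} $y$ is a finite tuple in a member of $\cS$. To work \emph{over $y$} is to work in the collection $\cS(y)$ of members of $\cS$ with a named tuple of the same type as $y$. Over a point, basic terms are integers.

An \emph{auxiliary set} is a definable subset of some $\Omega=\VG^m\times\RR_s$. For $w\in\Omega$, let $|w|$ be the sum of the absolute values of its $\VG$-coordinates. An auxiliary set is \emph{bounded} if $|w|$ is bounded on it. A definable subset of $\VF^n\times\Omega$ is \emph{null} if its projection to $\VF^n$ has empty interior, and \emph{almost everywhere} means outside such a set.

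\subsection{Hypotheses}
We assume the following. The Appendix proves them for $\cS_D$, and they pass from $\cS$ to $\cS(y)$.
\begin{itemize}
\item[(T1)] For definable $Z\subset Y\times\VF\times\Omega$ there are a basic term $t\ge0$ and a definable family of nonempty finite sets $C_y\subset\VF$ of bounded size with the following property. Put $d(x)=\max_{c\in C_y}\ord(x-c)$. If $x\notin C_y$ and $\ord(x-x')>d(x)+t$, then $Z_{y,x}=Z_{y,x'}$.
\item[(T2)] Over any point, null subsets of $\VF^n$ are stable under finite unions and under definable injections into $\VF^n$. A definable subset of $\VF^{n+n'}$ is null if and only if almost all its fibers over $\VF^n$ are null. Definable functions $\VF^n\to\VF$ are differentiable almost everywhere.
\item[(T3)] Over any point, definable functions $\RR_s\to\VG$ have finite image.
\item[(T4)] For definable $Z\subset Y\times\VG^m$ there are definable maps $\zeta:Z\to\RR_s$ and $c:Y\times\RR_s\to\VG^l$ and a Presburger set $\Psi\subset\VG^{l+m}$ such that $\{z\in Z_y:\zeta(y,z)=\xi\}=\Psi_{c(y,\xi)}$.
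\item[(T5)] Each $\cS(y)$ contains a complete field which realizes every type in finitely many residue ring variables over finitely many residue ring parameters.
\end{itemize}

\section{Motivic functions}\label{sec:functions}

\subsection{The rings}
For a point $y$, the group $\cQ(y)$ is generated by classes $[Z,g,h]$ of $y$-definable triples $Z\subset\RR_s$, $g:Z\to\VF/\cM$, $h:Z\to\RR_{s'}$. We call $g$ the \emph{phase}. In the following relations, $Z'$ is the preimage of $Z$ under a reduction $\RR_{t+1}\to\RR_t$ in one coordinate, with $t\ge-1$, and maps on $Z$ are tacitly pulled back.
\begin{itemize}
\item[(R1)] Definably isomorphic triples have the same class.
\item[(R2)] The class is additive on partitions of $Z$.
\item[(R3)] $[Z',g,h]=[k\times Z,g,h]$.
\item[(R4)] $[Z',g',h]=0$ if $g'$ maps the fiber over each $z\in Z$ bijectively onto $g(z)+k$.
\item[(R5)] The components of $h$ may be permuted.
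\end{itemize}
The product is $[Z_1\times Z_2,g_1+g_2,(h_1,h_2)]$, and $\LL$ is the class of $k$. A \emph{monomial} is a Laurent monomial $\LL^aT^b$ in $\LL,T_0,T_1,\dots$. Let $\bA$ be the ring of Laurent polynomials over $\ZZ$ with $1-\fm$ inverted for all monomials $\fm\ne1$, and put
\[
\CE(y)=\cQ(y)\otimes_{\ZZ[\LL]}\bA .
\]
In \cite{CLNV}, $1-\LL^aT^b$ is inverted only for $a<0$ and $b\ge0$. The other elements $1-\LL^aT^b$ are then units if $b=0$ and non-zero-divisors if $b\neq0$, so the ring of \cite{CLNV} embeds in ours.

A \emph{term} on a definable set $X$ is a function of the form
\[
x\mapsto\sum_{\xi\in Z_x}\alpha_1\cdots\alpha_l\,\LL^\beta T^\gamma E(g)H(h)\in\CE(x).
\]
Its \emph{data} are a definable $Z\subset X\times\RR_s$ and definable maps $\alpha,\beta,\gamma,g,h$ on $Z$, the first three with values in powers of $\VG$. To evaluate it, cut $Z_x$ into finitely many parts on which $\alpha,\beta,\gamma$ are constant, using (T3), and read $\sum E(g)H(h)$ on each part as the class of a triple. The ring $\CE(X)$ is the $\bA$-span of the terms inside the functions on the points of $X$. The subring $\CM(X)$ of functions \emph{without phase} is spanned by the terms with $g=0$. A \emph{presentation} of a function is an expression as a combination of terms. Functions on subsets are extended by zero.

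Adding parameters gives maps $\CE(y)\to\CE(y,a)$, which need not be injective. If the data of $F$ are constant on the fibers of a definable surjection $\pi$, they descend, and $F=\pi^*F'$.

\subsection{Riemann sums}
Work over a point $y$. A presentation on a bounded auxiliary set can be summed: add up over the finitely many $\VG$-coordinates, and count the residue coordinates among the summation variables $\xi$.

A function $F$ on $\VF^n\times\Omega$ is a \emph{step function of level $N$} if it has a presentation whose data lie above $X_N=(\cM^{-N})^n\times\{|w|\le N\}$ and are invariant under translation by $(\cM^N)^n$. The quotient $X_N/(\cM^N)^n$ is a bounded auxiliary set, and we define the \emph{Riemann sum}
\[
\int F=\LL^{-nN}\sum_{X_N/(\cM^N)^n}F .
\]
By (R1) and (R3), it does not change when $N$ increases. It can visibly be computed one variable at a time, in any order.

\begin{lem}\label{lem:null}
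The Riemann sum does not depend on the presentation.
\end{lem}

\begin{proof}
Summing over some variables turns a step presentation into another one and commutes with evaluation. So we may assume that there is one variable $x$, and we must show that the sum vanishes if all values $F(x)$ do. This is clear for $x\in\VG$. Fix a field $K$ as in (T5).

Let $x$ run over a residue ring. After clearing denominators, the equality $F(x)=0$ is witnessed by finitely many relations (R1)--(R5). These hold uniformly on a definable set $U$ containing $x$. Taking total spaces over a definable subset of $U$ turns each relation into one of the same kind, so $F$ has sum zero on that subset. By (T5) and compactness, finitely many of the sets $U$ attached to points of $K$ cover the ring. Hence the sum is zero.

Let $x$ run over $\VF$, and suppose that the sum is nonzero. By the previous case there is a class $x_N\in\cM^{-N}/\cM^N$ in $K$ with $F(x_N)\ne0$. The sum of $F$ over its lifts modulo $\cM^{N+1}$ is $\LL F(x_N)\neq0$. Repeating the argument, we find successive lifts $x_j$ in $K$ with $F(x_j)\ne0$ in $\CE(y,x_j)$. Let $x\in K$ be their limit. The phases in the relations witnessing $F(x)=0$ take values in some $\cM^{-i}/\cM$, by (T3). So these relations only involve finitely many $(y,x)$-definable subsets of products of residue rings. By (T1), either these subsets are locally constant in $x$, or $x$ lies in a finite $y$-definable set. In both cases they are definable over $(y,x_j)$ for large $j$. Then $F(x_j)=0$, a contradiction.
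\end{proof}

A \emph{step set} is a definable subset $A$ of some $X_N$ invariant under $(\cM^N)^n$, and $\vol(A)=\int\one_A$. A \emph{box of radii $r_1,\dots,r_n$} is a step set in $\VF^n$ whose projection to $\VF^{n-1}$ is a box of radii $r_1,\dots,r_{n-1}$ and whose nonempty fibers are balls of radius $r_n$. The centers may vary, so boxes are twisted. A box in $\VF^n\times\Omega$ is a box times a point. A ball of radius $r$ has volume $\LL^{-r}$ by (R3), so a box has volume $\LL^{-r_1-\dots-r_n}$.

Let $\pi:U\to W$ be a definable map to a bounded auxiliary set whose fibers are step sets. Their levels are bounded by (T3). Hence $\pi^*F'$ is a step function for every $F'$ on $W$, and summing over the graph of $\pi$ in two orders gives
\begin{equation}\label{eq:finite}
\int\pi^*F'=\sum_{w\in W}F'(w)\vol(\pi^{-1}(w)).
\end{equation}

\subsection{Fourier coefficients}
For $b\in\VF/\cM$ definable over $y$, put
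\[
[Z,g,h]^b=[g^{-1}(b),0,h]-\LL^{-1}[g^{-1}(b+k),0,h].
\]
This respects the relations. Only (R4) needs a check. There $g'^{-1}(b)$ maps bijectively onto $Z_b=g^{-1}(b+k)$, while $g'^{-1}(b+k)$ is the full preimage of $Z_b$, so the two terms cancel by (R3). We obtain an $\bA$-linear map $c\mapsto c^b$ on $\CE(y)$ which commutes with adding parameters and with Riemann sums. If $F\in\CE(X)$ and $b:X\to\VF/\cM$ is definable, then $F^b\in\CM(X)$. With $\kappa=\one_{\{0\}}-\LL^{-1}\one_k$ we have
\begin{equation}\label{eq:coeff}
\sum_{v\in k}c^{b+v}=0,\qquad (E(g)c_0)^b=\kappa(b-g)\,c_0\quad\text{for $c_0$ without phase}.
\end{equation}
If $N\ge0$ and the phases of $c$ lie in $\cM^{-N}/\cM$, as holds for large $N$ by (T3), then
\begin{equation}\label{eq:inv}
c=\sum_{b\in\cM^{-N}/\cM}E(b)\,c^b .
\end{equation}
Indeed, for $c=[Z,g,h]$ the right side is $[Z,g,h]-\LL^{-1}[Z\times k,g+v,h]$, where $v$ is the coordinate on $k$, and the last class vanishes by (R4).

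\section{Integrals and integrability}\label{sec:int}

\subsection{Definitions}
Call a monomial $\LL^aT^b$ \emph{small} if $a<0$ and $b_j\ge0$ for all $j$ outside a fixed set $J_0$. The convention of \cite{CLNV} is $J_0=\emptyset$, and we use another choice only for Mellin transforms. A sequence $(a_N)$ in an $\bA$-algebra is \emph{summable} if
\[
\sum_{N\ge0}a_NS^N=P(S)/D(S)
\]
with $P$ a polynomial and $D$ a product of factors $1-\fm S^e$, where $\fm$ is small and $e>0$. Its \emph{sum} is $P(1)/D(1)$. Since $1-\fm S^e$ divides $1-\fm^jS^{ej}$, summability can be tested on tails of the congruence classes modulo any $j$.

\begin{lem}\label{lem:seq}
A sequence $a_N=\sum_ic_iN^{l_i}\fm_i^N$ is summable if and only if the terms with $\fm_i$ not small add up to zero for every $N$.
\end{lem}

\begin{proof}
The terms with small $\fm_i$ are summable, so assume that no $\fm_i$ is small and that $(a_N)$ is summable. Let $\Sigma$ be the shift. The sequence is killed by $\prod_i(\Sigma-\fm_i)^{l_i+1}$, and also by some $Q(\Sigma)=\Sigma^j\prod(\Sigma^e-\fm)$ with all $\fm$ small. No $\fm_i^e$ is small, so each $Q(\fm_i)$ is a unit of $\bA$. The two polynomials are therefore comaximal, and the sequence is zero.
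\end{proof}

Work over a point $y$, and let $X=\VF^n\times\Omega$.

\begin{defn}\label{def:plain}
Let $F\in\CM(X)$. A \emph{test family} for $F$ is a definable family $(A_N)_{N\in\NN}$ of disjoint subsets of $X$, possibly over a further point, such that each $\one_{A_N}F$ has a step presentation without phase. We call $F$ \emph{integrable} if the sequence of Riemann sums $\int\one_{A_N}F$ is summable for every test family. Then $\int F$ is the sum of this sequence for any $y$-definable test family outside which $F$ vanishes almost everywhere.
\end{defn}

\begin{defn}\label{def:exp}
We call $F\in\CE(X)$ \emph{integrable} if $F^b$ is integrable for every $b\in\VF/\cM$ definable over a further point. Then $\int F$ is the element of $\CE(y)$ such that $(\int F)^b=\int F^b$ for all such $b$.
\end{defn}

This element is unique by \eqref{eq:inv}. For $F$ without phase we have $F^b=\kappa(b)F$, and $\kappa(0)$ is a unit, so the two definitions agree.

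\subsection{The main theorem}

\begin{thm}\label{thm:main}
The integral is well defined and $\bA$-linear. Let $Y$ be definable, $X=\VF^n\times\Omega$ and $F\in\CE(Y\times X)$. Say that $F$ is integrable over $Y$ if $F(y,\cdot)$ is integrable for each point $y$ on $Y$.
\begin{enumerate}
\item \emph{(Stability.)} If $F$ is integrable over $Y$, then $y\mapsto\int F(y,\cdot)$ lies in $\CE(Y)$.
\item \emph{(Fubini--Tonelli.)} Split the coordinates in any way as $X=X_2\times X_1$. Then $F$ is integrable over $Y$ if and only if there is a definable $X_0\subset Y\times X_2$, with null fibers over $Y$, such that the following holds for every $A\subset Y\times X$ definable over a point. The function $(\one_AF)(y,x_2,\cdot)$ is integrable for all $(y,x_2)\notin X_0$, and its integral $G_A(y,x_2)$ is integrable over $Y$. In that case $\int G_A(y,\cdot)=\int(\one_AF)(y,\cdot)$ for all $y$.
\item \emph{(Change of variables.)} Over any point, let $f:A\to A'$ be a definable bijection between subsets of $\VF^n\times\Omega$ and $\VF^n\times\Omega'$. Then $G\in\CE(A')$ is integrable if and only if $\LL^{-\ord\Jac f}f^*G$ is, and their integrals agree. Here $\Jac f$ is taken in the valued field variables, and it is defined and nonzero almost everywhere.
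\end{enumerate}
\end{thm}

\subsection{Mellin and Fourier transformation}
Let $F\in\CE(Y\times(\VF^\times)^n)$ be integrable over $Y$. After renumbering, suppose that its presentation involves none of $T_1,\dots,T_n,\lambda_1,\dots,\lambda_n$. Put
\[
\MM(F)(y)=\int_xF(y,x)\prod_{i=1}^nT_i^{\ord x_i}H(\ac_{\lambda_i}x_i),
\]
computed with $J_0=\{1,\dots,n\}$. Enlarging $J_0$ changes no integral that was already defined, and it lets $F$ have unbounded support. Call the $\lambda_i$ \emph{free} if they can be given arbitrary values in any member of $\cS$ without leaving $\cS$, and without changing the definable sets or the formulas not involving them. They are free for $\cS_D$.

\begin{thm}\label{thm:mellin}
The function $\MM(F)$ is defined and lies in $\CE(Y)$. If $Y$ is a singleton and the $\lambda_i$ are free, then $\MM(F)=0$ if and only if $F=0$ almost everywhere.
\end{thm}

Freeness is used tacitly in \cite{CLNV} and cannot simply be dropped. Over $\QQ_p$ with all $\lambda_j$ fixed at $0$, the indicator functions of $1+\cM^2$ and $1+p+\cM^2$ have the same transform.

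Following \cite{CL10}, call $F$ \emph{absolutely integrable} if $F=\sum_{\xi\in\RR_s}G(\cdot,\xi)E(g(\cdot,\xi))$ with $G$ integrable and without phase. Then $F^b=\sum_\xi\kappa(b-g)G$, so $F$ is integrable by Theorem~\ref{thm:main}(2). This class is stable under multiplication by $E(x\cdot x')$. By Theorem~\ref{thm:main}(1), its members therefore have Fourier transforms in $\CE(\VF^n)$, as does any function for which the defining integrals exist. Integrability alone does not imply being $L^1$ over a $p$-adic field: the function $E(x)$ on $\VF$ is integrable, with integral $0$.

\subsection{Comparison}

\begin{prop}\label{prop:compare}
A function which is integrable in the sense of \cite{CLNV}, for some order of the variables, is integrable, and every choice allowed in that construction yields our integral. For the class $\mathcal C_M^{\mathrm e}$ of functions with bounded phases, and with denominators in $\bA$, the two notions of integrability coincide.
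\end{prop}

\section{Geometrical properties}\label{sec:geom}

\subsection{Orthants}
Presburger arithmetic has quantifier elimination, and its definable functions are piecewise affine \cite{CPres}. Moreover, every Presburger set is a finite disjoint union of sets $p+\NN u_1+\dots+\NN u_j$ with linearly independent integer vectors $u_i$ \cite{GS,Ito}.

\begin{lem}\label{lem:orth}
Let $W\subset Y\times\Omega$ be definable, $F\in\CM(W)$, and let $q$ be a definable map from $W$ to an auxiliary set. Then $W$ is the disjoint union of the images of finitely many injections
\[
V\times\NN^r\to W,\qquad(w,n)\mapsto w+n\cdot v=w+n_1v_1+\dots+n_rv_r ,
\]
where $V\subset W$ is definable with bounded fibers over $Y$ and $v_i\in\ZZ^m$, such that
\[
q(w+n\cdot v)=q(w)+n\cdot v',\qquad
F(w+n\cdot v)=\sum_jc_j(w)\prod_{i=1}^rn_i^{a_{ij}}\fm_{ij}^{n_i}.
\]
Here the $v_i'$ are integer vectors, the sum is finite, and $c_j\in\CM(V)$.
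\end{lem}

\begin{proof}
By (T3) we may move the residue coordinates of $\Omega$ into $Y$. Consider a term of $F$, with variables $(y,z)\in Y\times\VG^m$ and $\xi\in\RR_s$. By (R1) we may make $h$ part of $\xi$. Apply (T4) to the graph of $(\alpha,\beta,\gamma)$ over $Y\times\RR_s$, and make $\zeta$ part of $\xi$ too. After splitting the term by (R2), we are in the following situation.
\begin{itemize}
\item[$(*)$] The set $Z$ is a Boolean combination of conditions $\ell(z)\ge c(y,\xi)$ and $\ell(z)\equiv c(y,\xi)\bmod e$, and each component of $\alpha,\beta,\gamma$ has the form $(\ell(z)+c(y,\xi))/e$.
\end{itemize}
Here $e>0$ is fixed, the $\ell$ are integer linear forms and the $c$ are definable functions. Treat $W$ and $q$ in the same way, as a term with $Z=W$ and $(\gamma,h)=q$.

Let $\mu(y)$ be the maximum of all $|c(y,\xi)|$, which exists by (T3). Partition the pairs $(\mu,z)\in\NN\times\ZZ^m$ according to $z\bmod e$ and to whether each $\ell(z)$ is below, inside or above $[-\mu,\mu]$. Cut each part into sets $p+\sum\NN u_i$ as above. Let the $v_i$ be those $u_i$ with $\mu$-coordinate zero. The others have positive $\mu$-coordinate, so starting from $p$ they generate a set with finite fibers over $\mu$. Let $V$ be its preimage in $W$ under $(y,z)\mapsto(\mu(y),z)$.

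Each $v_i$ is divisible by $e$, and $\ell(v_i)=0$ when $\ell$ stays inside $[-\mu,\mu]$. Thus adding $v_i$ to $z$ changes none of the conditions in $(*)$, and it adds integer constants to $\alpha,\beta,\gamma$. Expanding gives the formula for $F$. The formula for $q$ holds after a finite partition of $V$.
\end{proof}

A \emph{ray} in an auxiliary set is a sequence $w+Nv$, $N\in\NN$, contained in it, with $w$ a point and $v\in\ZZ^m$ nonzero. Apply the lemma to $W=\NN$. It shows that, up to finitely many terms, a ray splits into finitely many rays on each of which a given map $q$ is constant or traces a ray.

\begin{lem}\label{lem:bounded}
If $V\subset Y\times\Omega$ has bounded fibers and $F\in\CM(V)$, then $y\mapsto\sum_{V_y}F$ lies in $\CM(Y)$.
\end{lem}

\begin{proof}
It suffices to sum a term as in $(*)$ over one $\VG$-variable. After further splitting, $Z_{y,\xi}$ is a progression $\{c+ej:0\le j<n\}$ with $c$ and $n$ definable in $(y,\xi)$. We are left with sums $\sum_{j<n}j^a\fm^j$. For $\fm\ne1$ this is an $\bA$-linear combination of $1$ and the $n^i\fm^n$. For $\fm=1$, write $n=(a+1)!\,n'+n_0$. For each of the finitely many remainders $n_0$, the sum is a polynomial in $n'$ with integer coefficients.
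\end{proof}

\subsection{Charts}

\begin{lem}\label{lem:code}
Let $C_y$ and $t$ be as in \textup{(T1)}. There are maps $\sigma_r:C_y+\cM^r\to\RR_s$, definable in $(y,r)$, whose nonempty fibers are balls of radius $r+t+1$. The fiber over $\xi$ is the translate, by a definable function $a(y,r,\xi)$, of a ball that does not depend on $y$.
\end{lem}

\begin{proof}
A definable family of finite sets $C$ of bounded size injects definably into some $\RR_s$. Indeed, let $C$ have $n>1$ elements and mean $a$. The functions $\ord(c-a)$ and $\ac_{\ord n}(c-a)$ are not both constant on $C$, since otherwise $\sum_c(c-a)=0$ would have finite order. Split $C$ according to whether the first is minimal or, if the first is constant, according to the second. Then use induction on $n$.

Let $\iota$ be such an injection on the set of means of nonempty subsets of $C_y$, and let $n$ bound $\#C_y$. For $x\in C_y+\cM^r$, let $a$ be the mean of $C_y\cap(x+\cM^r)$. Then $x-a\in\cM^{r-\ord n!}$, and we put $\sigma_r(x)=(\iota(a),\ x-a\bmod\cM^{r+t+1})$.
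\end{proof}

A \emph{chart of $\VF$} is a map $x\mapsto(d(x),\sigma_{d(x)}(x))$ on $\VF\setminus C_y$. Its fibers are the balls occurring in (T1). Inductively, a \emph{chart of $\VF^n$} is a family, definable in $y$, of maps
\[
\pi(x',x_n)=(\pi'(x'),\sigma(x',x_n))
\]
whose fibers are step sets. Here $\pi'$ is a chart of $\VF^{n-1}$, and $\sigma(x',\cdot)$ is a chart of $\VF$, with fixed $t$, whose image depends only on $y$ and $\pi'(x')$. So a chart is defined almost everywhere, and its nonempty fibers $B_w$ are boxes. We extend charts to $\VF^n\times\Omega$ by the identity on $\Omega$.

\begin{lem}\label{lem:chart}
Given finitely many definable sets $Z\subset Y\times\VF^n\times\Omega$, there is a chart \emph{adapted} to them, meaning that $Z_{y,x}$ depends only on $y$ and $\pi(x)$.
\end{lem}

\begin{proof}
Applying (T1) in $x_n$ gives $\sigma$. We omit $y$, and write $B(x',w)$ for the fiber of $\sigma(x',\cdot)$ over $w$. Let $\rho(x',w)$ be the least $N\ge0$ such that $B(\cdot,w)$ is constant on $x'+(\cM^N)^{n-1}$ and contained in $\cM^{-N}$, and put $\rho=-1$ if there is none. By induction choose $\pi'$ adapted to the image of $\sigma$, to the graph of $\rho$, and to the sets $Z$ written in terms of $(x',w)$. On a box of $\pi'$, a nonempty $B(x',w)$ is the translate of a fixed ball by a definable function of $x'$, which is continuous somewhere by (T2). So the constant value of $\rho(\cdot,w)$ there is not $-1$, and the fibers of $\pi$ are step sets.
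\end{proof}

In particular, a chart can be adapted to the data of any function without phase. A set is null exactly when it misses the domain of an adapted chart. Hence a union of null sets indexed definably by an auxiliary set is null.

\section{Integrability and integrals: proofs}\label{sec:proofs}

Until Section~\ref{ss:phases}, all functions are without phase.

\subsection{Summation over auxiliary sets}
Over a point, call $F\in\CM(W)$ \emph{summable} if its values along every ray in $W$ form a summable sequence.

\begin{prop}\label{prop:sum}
\begin{enumerate}
\item If $F$ is summable on $W$, so is the sequence $N\mapsto\sum_{|w|=N}F(w)$. Denote its sum by $\sum_WF$.
\item If $W\subset Y\times\Omega$ and $F\in\CM(W)$ is summable on each $W_y$, then $y\mapsto\sum_{W_y}F$ lies in $\CM(Y)$.
\item Over a point, let $F$ be summable on $W$ and let $q:W\to W'$ be a definable map of auxiliary sets. Then $q_!F:w'\mapsto\sum_{q^{-1}(w')}F$ is summable, and $\sum_{W'}q_!F=\sum_WF$.
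\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:orth}, including $|w|$ among the given maps. By Lemma~\ref{lem:seq}, used for $n_1$, then for $n_2$, and so on, we may delete all terms in which some $\fm_{ij}$ is not small. Each piece then contributes to $\sum_wF(w)S^{|w|}$ the series
\[
\sum_j\Big(\sum_{w\in V_y}c_j(w)S^{|w|}\Big)\prod_i\sum_{n\ge0}n^{a_{ij}}(\fm_{ij}S^{e_i})^n,
\]
where $e_i>0$ is the slope of $|w|$ along $v_i$. This proves (1). Setting $S=1$ gives
\begin{equation}\label{eq:sum}
\sum_{W_y}F=\sum_V\sum_j\theta_j\sum_{V_y}c_j,\qquad\theta_j=\prod_i\sum_{n\ge0}n^{a_{ij}}\fm_{ij}^n\in\bA,
\end{equation}
and (2) follows from Lemma~\ref{lem:bounded}.

For (3), include $q$ among the given maps. If $W'$ is bounded, then $q$ is constant along the $v_i$, and (3) is immediate from \eqref{eq:sum}. Next let $W'=\NN$, and put $P=\sum_wF(w)S_1^{|w|}S_2^{q(w)}$. By the computation above, $DP=Q$ is a polynomial for some product $D$ of factors $1-\fm S_1^eS_2^{e'}$ with $\fm$ small, and $Q(1,1)/D(1,1)=\sum_WF$. The coefficient of $S_2^N$ in $P$ is the series whose value at $S_1=1$ defines $q_!F(N)$. Evaluating each coefficient at $S_1=1$ gives
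\[
D(1,S_2)\sum_Nq_!F(N)S_2^N=Q(1,S_2),
\]
which is (3) in this case. For general $W'$, this case applied to the preimage of a ray shows that $q_!F$ is summable. Applied to $|q|$ and combined with the bounded case, it gives the equality of sums.
\end{proof}

\subsection{Computing with boxes}
We work over a point and fix an arbitrary order of the coordinates.

\begin{lem}\label{lem:add}
If a chart $\pi$ is adapted to a box $B$, then $w\mapsto\vol(B_w)$ is summable on $\pi(B)$, with sum $\vol(B)$.
\end{lem}

\begin{proof}
Up to constants, the $\VG$-coordinates of $w$ are the radii of $B_w$, and these are bounded below by the radii of $B$. Along a ray, $\vol(B_w)$ is therefore geometric with small ratio.

Let $n=1$ and put $b_N=\vol(B\cap(C+\cM^N))$. By \eqref{eq:finite}, the balls with $d=N$ contribute $b_N-b_{N+1}$. For $N\ll0$ we have $b_N=\vol(B)$. For $N\gg0$ the balls $c+\cM^N$ are disjoint, and each lies in $B$ or misses it, so $b_{N+1}=\LL^{-1}b_N$. The series thus telescopes to $\vol(B)$.

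Let $n>1$, write $w=(w',w_n)$, and let $r_n$ denote the last radius. By the case $n=1$, the element $\sum_{w_n}\LL^{-r_n(B_w)}-\LL^{-r_n(B)}$ over $w'$ vanishes over every point of $B_{w'}$. By Lemma~\ref{lem:null} it is killed by the unit $\vol(B_{w'})$, so it is zero. Conclude by induction and Proposition~\ref{prop:sum}(3).
\end{proof}

A \emph{box partition} for $F$ is a definable map $\pi:U\to W$ onto an auxiliary set, whose fibers $B_w$ are boxes, such that $F=\pi^*F'$ on $U$ for some $F'$, and $F=0$ almost everywhere outside $U$. An adapted chart is an example. Put $\pi_!F(w)=F'(w)\vol(B_w)$, which is the Riemann sum of $\one_{B_w}F$.

\begin{prop}\label{prop:key}
Let $\pi$ be any box partition for $F$. Then $F$ is integrable if and only if $\pi_!F$ is summable. In that case $\int F$ is well defined and equals $\sum_W\pi_!F$.
\end{prop}

\begin{proof}
We first show that the summability and the sum of $\pi_!F$ do not depend on $\pi$. By Lemma~\ref{lem:chart}, two box partitions are refined by a common chart $\pi_1$. We may discard its boxes outside $U$, on which $F$ can be assumed to vanish. Write $\pi=q\circ\pi_1$. By Lemma~\ref{lem:add}, $\pi_{1!}F$ is summable on the fibers of $q$, and $q_!\pi_{1!}F=\pi_!F$. So if $\pi_{1!}F$ is summable, then $\pi_!F$ is summable with the same sum. Conversely, let $\pi_!F$ be summable. It is enough to test $\pi_{1!}F$ on rays along which $q$ is constant or traces a ray, and the first kind has just been treated. For the second kind, $\pi_{1!}F=\LL^{-\delta}q^*\pi_!F$ with $\delta\ge0$, because a smaller box has larger radii. We may assume that $\delta$ is affine along the ray, and multiplication by $\LL^{-eN}$ with $e\ge0$ preserves summability.

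Write $I(F)$ for the common sum. If $F$ is a step function of level $N$, the cosets of $(\cM^N)^n$ in $X_N$ form a box partition. Hence $I(F)$ is the Riemann sum.

Now let $\pi_!F$ be summable and let $(A_N)$ be a test family. We may take $\pi$ to be a chart adapted to this family as well. Then
\[
\int\one_{A_N}F=I(\one_{A_N}F)=\sum_{w:\,B_w\subset A_N}\pi_!F(w).
\]
By Proposition~\ref{prop:sum}(3) this sequence is summable. Its sum is $I(F)$ if $F$ vanishes almost everywhere outside the $A_N$, and the sets $\{|\pi|=N\}$ form such a family by \eqref{eq:finite}. Conversely, if $F$ is integrable, the boxes along any ray form a test family, so $\pi_!F$ is summable.
\end{proof}

It follows that the integral is linear, ignores null sets and commutes with adding parameters, and that $\one_AF$ is integrable if $F$ is. Since Definition~\ref{def:plain} mentions no order of the coordinates, Proposition~\ref{prop:key} computes the same integral in every order.

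\begin{cor}\label{cor:descent}
Let $B$ be a box over $y$. An element of $\CM(y)$ which vanishes over almost every point of $B$ is zero. A sequence in $\CM(\NN)$ which is summable over almost every point of $B$ is summable over $y$, and likewise for integrability of functions.
\end{cor}

\begin{proof}
For such an element $c$ we have $c\vol(B)=\int c\one_B=0$. By Lemmas~\ref{lem:orth} and~\ref{lem:seq}, summability of the sequence amounts to the vanishing of certain elements of $\CM(y)$. The last claim follows by applying this along rays, using Proposition~\ref{prop:key}.
\end{proof}

\subsection{The main theorem without phases}

\begin{proof}[Proof of stability]
Take an adapted chart over $Y$, and apply Propositions~\ref{prop:key} and~\ref{prop:sum}(2).
\end{proof}

\begin{proof}[Proof of Fubini--Tonelli]
Put the valued field coordinates of $X_2$ first, and take a chart $\pi$ over $Y$ adapted to $F$. It has the form $(\pi_2(x_2),\pi_1(x_2,x_1))$, where $\pi_2$ is a chart of $X_2$. Fix $y$, and let $q:W\to W_2$ be the projection between the images of $\pi$ and $\pi_2$. Put $\Phi(w)=\pi_!F(w)/\vol(B_{q(w)})$. For $x_2\in B_{w_2}$, the map $\pi_1(x_2,\cdot)$ is a box partition for $F(x_2,\cdot)$, and the associated function is $\Phi$ on $q^{-1}(w_2)$.

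Let $F$ be integrable, and let $X_0$ be the complement of the domain of $\pi_2$. By Proposition~\ref{prop:key}, $F(x_2,\cdot)$ is integrable off $X_0$, with integral $G=\pi_2^*q_!\Phi$. As $\pi_{2!}G=q_!\pi_!F$, Proposition~\ref{prop:sum}(3) shows that $G$ is integrable and $\int G=\int F$. For any $A$, the fibers of $\one_AF$ are integrable off the same $X_0$, and $G_A$ is motivic by stability. The argument just given, applied to $\one_AF$, computes $G_A$ almost everywhere and proves the rest.

Conversely, assume the condition in (2), and adapt $\pi$ to $X_0$ as well. Let $w(N)$ be a ray in $W$. If $q(w(N))=w_2$ is constant, then $\Phi(w(N))$ is summable over each point of $B_{w_2}$, hence summable by Corollary~\ref{cor:descent}. Otherwise $q(w(N))$ is a ray, and we take $A=\bigcup_NB_{w(N)}$. The boxes $B_{q(w(N))}$ then form a test family for $G_A$, with Riemann sums $\pi_!F(w(N))$. In both cases $\pi_!F$ is summable along the ray.
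\end{proof}

\begin{proof}[Proof of change of variables]
By (T2) and Lemma~\ref{lem:chart}, $f$ and $f^{-1}$ preserve null sets. For almost all $x\in A$, both maps are defined and have constant auxiliary components near $x$ and $f(x)$ respectively, and are differentiable at these points. Then $Df(x)$ is invertible, and for all large $N$ we have
\[
f\big(x+(\cM^N)^n\big)=f(x)+Df(x)(\cM^N)^n .
\]
Indeed, differentiability of $f$ gives one inclusion and that of $f^{-1}$ gives the other. A triangular basis of the lattice shows that the right side is a box of volume $\LL^{-nN-\ord\Jac f(x)}$.

Put $F=\LL^{-\ord\Jac f}f^*G$. Take a chart $\pi$ adapted to $A$, to the exceptional null set, to $f^*G$, to $\ord\Jac f$, and to the least $N\ge0$ from which the displayed equality holds. Cut a box $B_w\subset A$ into cosets of $(\cM^N)^n$ with $N$ large. By \eqref{eq:finite}, $f(B_w)$ is a step set of volume $\LL^{-\ord\Jac f}\vol(B_w)$. Hence $\int\one_{f(B_w)}G=\pi_!F(w)$.

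If $G$ is integrable, the sets $f(B_w)$ along any ray in $\pi(A)$ form a test family, so $\pi_!F$ is summable. The test family $f(A\cap\{|\pi|=N\})$ and \eqref{eq:finite} then give $\int G=\sum\pi_!F=\int F$. For the converse, use $f^{-1}$.
\end{proof}

\subsection{The additive character}\label{ss:phases}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $F\in\CE(Y\times X)$ be integrable over $Y$, and put $G(y,b)=\int F^b(y,\cdot)$. By Fubini--Tonelli on $k\times X$ and \eqref{eq:coeff},
\begin{equation}\label{eq:mean}
\sum_{v\in k}G(y,b+v)=0 .
\end{equation}
By stability, $(y,u)\mapsto G(y,u+\cM)$ lies in $\CM(Y\times\VF)$. Apply (T1) to its data and put $U_y=C_y+\cM^{-t}$. These data are constant on every coset of $\cO$ outside $U_y$. So if $b\notin U_y/\cM$, then $G(y,b+v)=G(y,b)$ for all points $v$ of $k$, by Corollary~\ref{cor:descent} for the balls $b$ and $b+v$. Now \eqref{eq:mean} gives $G(y,b)=0$.

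By Lemma~\ref{lem:code} with $r=-t$, the set $U_y/\cM$ embeds definably in some $\RR_s$. Hence, by stability again,
\begin{equation}\label{eq:expint}
I(y)=\sum_{b\in U_y/\cM}E(b)\,G(y,b)
\end{equation}
defines an element of $\CE(Y)$. For $b\in U_y/\cM$, equations \eqref{eq:coeff} and \eqref{eq:mean} give $I(y)^b=G(y,b)$. For other $b$, both sides are zero. Thus the integral exists and equals $I(y)$, which proves (1).

Part (3), the sufficiency of the condition in (2), and the assertions on $G_A$ follow by applying the case without phase to each $F^b$. It remains to find one $X_0$ which works for all $b$. Apply (2) to $F^{u+\cM}$ over $Y\times\VF$, obtaining $X_0'\subset Y\times\VF\times X_2$. Let $X_0$ be the set of $(y,x_2)$ for which $\{u:(y,u,x_2)\in X_0'\}$ is not null. Its fibers over $Y$ are null by (T2). If $(y,x_2)\notin X_0$, then $F^b(y,x_2,\cdot)$ is integrable over almost every point $u$ of the ball $b$. It is therefore integrable, by Corollary~\ref{cor:descent}.
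\end{proof}

\subsection{Mellin transformation}

\begin{proof}[Proof of Theorem~\ref{thm:mellin}]
For each $b$, take a chart adapted to $F^b$ and to the $\ord x_i$ and $\ac_{\lambda_i}x_i$. After splitting a ray, the Mellin kernel along it is a constant times the $N$-th power of a monomial in $T_1,\dots,T_n$. This factor preserves summability, by our choice of $J_0$. So $\MM(F)$ is defined, and it lies in $\CE(Y)$ by stability.

Suppose that $\MM(F)=0$; the other implication is clear. The data of $F$ are locally constant almost everywhere. For a phase $g$, take a chart of $\VF^{n+1}$ adapted to $\{(x,u,\xi):u\in g(x,\xi)\}$. Its boxes are open, so for almost all $x$ every $g(\cdot,\xi)$ is constant near $x$, with a radius uniform in $\xi$ by (T3).

Fix a point $x$ near which the data are constant, and work over it. The relations preserve the list of sorts in the target of $h$, up to order. The summand of $\cQ(x)$ in which no sort on this list involves $\lambda_1,\dots,\lambda_n$ is unaffected by the values of these constants, and so is the question whether $F(x)=0$. We may thus take them so large that the data are constant on the box $B$ of all $x'$ with $\ord x'_i=\ord x_i$ and $\ac_{\lambda_i}x_i'=\xi_i:=\ac_{\lambda_i}x_i$ for all $i$. By \eqref{eq:inv} we may also replace $F$ by $F^b$.

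Define $\partial_i[Z,g,h]$ as the sum, over the components $h_j$ of sort $\RR_{\lambda_i}$, of the classes obtained by restricting to $h_j=\xi_i$ and deleting $h_j$. This respects the relations and extends $\bA$-linearly. It commutes with Riemann sums, hence with integrals. Applying $\partial_1\cdots\partial_n$ to $\MM(F)=0$ gives
\[
\sum_{z\in\ZZ^n}a(z)T_1^{z_1}\cdots T_n^{z_n}=0,\qquad a(z)=\int_{\ord x'=z,\ \ac_\lambda x'=\xi}F(x').
\]
Here $a$ is summable and does not involve $T_1,\dots,T_n$. Since $a(\ord x)=F(x)\vol(B)$, it suffices to show that $a=0$. Summing over one variable at a time reduces this to $n=1$.

The sums over $z\ge0$ and $z<0$ are then fractions $P/D$ and $Q/D'$ of polynomials in $T_1$, where
\[
D=\prod(1-\fm T_1^e),\qquad D'=T_1^j\prod(T_1^e-\fm'),\qquad\deg Q<\deg D'.
\]
We can take a common $e$, and all $\fm,\fm'$ small and free of $T_1$. The equality $PD'+QD=0$ holds between polynomials in $T_1$, since the further denominators are non-zero-divisors. Each $1-\fm\fm'$ is a unit, so $D$ and $D'$ are comaximal. Thus the monic polynomial $D'$ divides $Q$. This forces $Q=0$, then $P=0$, and so $a=0$.
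\end{proof}

\subsection{Comparison and two examples}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We go through the steps of \cite[Section 5]{CLNV}. Sums over residue rings are defined as ours. In one $\VG$-variable, the domain is cut into points and definable copies of $\NN$, on which $F$ is a sum of sequences $cN^a\fm^N$ with $\fm$ small. The same then holds for each $F^b$, and change of variables gives the same sum.

In one $\VF$-variable and for bounded phases, the recipe uses a map which is a box partition for every $F^b$, so Proposition~\ref{prop:key} applies. For general phases, integrability there means that $F=\sum_\xi GE(g)$ with $G$ integrable and of bounded phase. Expanding $G$ by \eqref{eq:inv} shows that $F$ is absolutely integrable. Its integral is computed there by integrating on the fibers of a map to an auxiliary set and summing, which is Fubini on the graph of that map. In several variables, their definition is the condition in Theorem~\ref{thm:main}(2), so induction proves the first assertion.

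Conversely, let $F$ have bounded phases and be integrable. Write $F=\sum_bE(b)F^b$, with $b$ in a fixed $\cM^{-N}/\cM$. The function $(x,b)\mapsto F^b(x)$ is integrable and without phase. In one $\VG$-variable, Lemmas~\ref{lem:orth} and~\ref{lem:seq} give the required form. (A sequence $cN^a$ with $c$ torsion, which is excluded there, is constant on suitable progressions.) In one $\VF$-variable, use Proposition~\ref{prop:key}. In several variables, use Theorem~\ref{thm:main}(2) and induction, noting that $G_A=\sum_bE(b)\int\one_AF^b$ again has bounded phases.
\end{proof}

\begin{example}\label{ex:den}
The function $T_0^z$ on $\{0\le z\le n\}$ has fiber sums $1+T_0+\dots+T_0^n$. Suppose that this function of $n$ had a presentation with the denominators of \cite{CLNV}. Evaluate it in one structure on $\QQ_p$, with $\LL=p$, $E$ an additive character, $H=1$, and $T_j=1$ for $j>0$. The residue rings are finite, so we get a polynomial $D$ with $D(1)\ne0$ such that $D(T_0)(1+\dots+T_0^n)$ has a number of monomials bounded independently of $n$. But its coefficient of $T_0^j$ is $D(1)$ whenever $\deg D\le j\le n$. So \cite[5.4.4]{CLNV} needs more denominators.
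\end{example}

\begin{example}\label{ex:order}
Over $\QQ_p$, let $F(x,y)=\LL^{\ord y}E(xy)$ on $\{\ord x\ge0,\ \ord y\le0\}$. No function $F(x,\cdot)$ with $x\in\ZZ_p$ is $L^1$, so none is integrable in the one-variable sense of \cite[5.3.2]{CLNV}. Now integrate first in $x$, over any definable subset $A$. Substituting $u=xy$ and using \eqref{eq:expint}, we find
\[
G_A(y)=\sum_{b\in U_y/\cM}E(b)\int_{u\in yA_y}\LL^{2\ord y}\kappa(b-u).
\]
The translation from Lemma~\ref{lem:code} moves the support of each integrand into a fixed ball $B$, and $\LL^{2\ord y}$ is integrable on $\{\ord y\le0\}\times B$. So the coefficients of this finite sum are integrable in $y$, and $G_A$ is integrable in the sense of \cite[5.3.2]{CLNV}. Thus $F$ satisfies \cite[5.4.2]{CLNV} in one order of the variables and not in the other.
\end{example}

\appendix

\section{The hypotheses on $\cS$}

\subsection{Hensel minimality}
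Let $K^*$ be a sufficiently saturated and homogeneous model of the common theory of $\cS$. Let $\Gamma$ be its value group and $\Delta$ the convex hull of the basic terms. The coarsening with value group $\Gamma/\Delta$ is nontrivial, henselian and of residue characteristic zero. Write $\cM'$ for its maximal ideal and $\RV'=K^{*\times}/(1+\cM')$.

\begin{prop}
If all these coarsenings, with their $\cL$-structure, are $1$-h-minimal, then \textup{(T1)} and \textup{(T2)} hold. This is the case for $\cS_D$.
\end{prop}

\begin{proof}
The auxiliary sorts are interpretable in $\RV'$ with its induced structure. By \cite[Corollary 2.6.6]{CHR}, for a $y$-definable $Z\subset K^*\times(\RV')^l$ there is a finite $y$-definable $C$ such that $Z_x$ is constant on each coarse ball disjoint from $C$. The coarsening is invariant under $\cL$-automorphisms, so $C$ is $\cL(y)$-definable. If $\ord(x-x')>d(x)+t$ for all basic $t$, then $x$ and $x'$ lie in one such ball. Compactness now gives (T1). The two valuations define the same topology, so (T2) consists of the generic differentiability and dimension theory of \cite[Sections 5.1 and 5.3]{CHR}.

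For $\cS_D$, the maps $\ord$ and $\ac_t$ factor through $\RV'$. Henselian fields of residue characteristic zero are $1$-h-minimal, and remain so when predicates on powers of $\RV'$ are added \cite[Section 1.2]{CHR}.
\end{proof}

\subsection{The collection $\cS_D$}

\begin{prop}
The collection $\cS_D$ satisfies \textup{(T3)}, \textup{(T4)} and \textup{(T5)}.
\end{prop}

\begin{proof}
For $0\le z\le t$, let $\cross_t(z)\in\RR_t$ be the class of the elements of order $z$ with $\ac_t=1$, and put $\cross_t(z)=0$ otherwise. Let $\cA$ consist of $\VG$ and the $\RR_t$, with their $\cL_D$-symbols, the basic terms and the maps $\cross_t$. We have $\RV'\cong\Gamma\times\varprojlim\RR_t^\times$, and the partial addition of $\RV'$ is recovered from $\cA$, since $x\in\cO$ reduces to $\cross_t(\ord x)\ac_t(x)$. So an isomorphism between the structures $\cA$ of two saturated models induces one between their $\RV'$. By Basarab's theorem \cite{Bas}, henselian fields of residue characteristic zero eliminate field quantifiers relative to $\RV'$, also when $\RV'$ is enriched \cite[Appendix A]{Rid}. By compactness, every $\cL_D$-formula is therefore equivalent to a formula of $\cA$ in its auxiliary variables and in the orders and angular components of polynomials in its field variables.

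Call tuples $z,z'$ in $\Gamma$ equivalent if they are congruent modulo every positive integer and if, for each integer linear form $\ell$, the values $\ell(z),\ell(z')$ are equal, both above $\Delta$, or both below $\Delta$. Given $u\in\Gamma$, there is then $u'$ with $(z,u)$ equivalent to $(z',u')$. Indeed, if $nu+\ell(z)=\delta\in\Delta$ for some $n\ne0$ and some $\ell$, solve $nu'+\ell(z')=\delta$. Otherwise choose $u'$, by saturation, so that the two tuples have the same Presburger type over the basic terms. Since $\cross_t$ vanishes outside $\Delta$, this is a back-and-forth system for $\cA$ fixing $\Delta$ and the residue rings pointwise.

By compactness, a formula $\psi(z,\xi)$ of $\cA$ thus depends only on $\xi$, on $z$ modulo some $e$, and on the truncations of finitely many $\ell(z)$ to some $[-t,t]$. These congruence classes and truncations can be coded in residue rings, the latter by $\cross_{2t}(\cdot+t)$, and their level sets are uniformly Presburger. This gives (T4). Over a point, the fiber $f^{-1}(z)$ of a definable $f:\RR_s\to\VG$ is periodic for $z\gg0$ and for $z\ll0$, hence empty there. This gives (T3).

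For (T5), let $y$ lie in $K$, and take for $K^*$ an $\aleph_1$-saturated elementary extension of $K$. Then $\Delta=\ZZ$. The residue field $K^\circ$ of the coarsening is a complete member of $\cS_D$ containing $K$, with the same residue rings as $K^*$. Here the $\cross_t$ only name constants, so $\cA$ is the disjoint union of $\ZZ$ and the residue rings. The quantifier elimination above shows that $K\prec K^\circ$ and that $K^\circ$ realizes the required types.
\end{proof}

\subsection{More general collections}
Our (T3) and (T4) are axioms (C3) and (C4) of \cite[Appendix]{CLNV}. Axiom (C5), read for all models of the common theory of $\cS$, gives (T1) and (T2). We use (T5) only in Lemma~\ref{lem:null}. It replaces (C2), which asks that the rings $\cO/N\cM$ form an elementary class. That axiom is too weak once a point is fixed.

\begin{example}\label{ex:points}
Let $\cS$ consist of $\overline{\QQ}(\!(\varpi)\!)$ and the henselizations of $k(\varpi)$ for all algebraically closed $k$ of characteristic zero, with $\ac_t\varpi=1$ and all $\lambda_j=0$. Then (C2) holds. Let $y=(\varpi,\sum a_i\varpi^i)$, where the $a_i$ enumerate $\overline{\QQ}$. Every algebraic number is $y$-definable. No finite tuple in one of the henselizations has this property, since it is fixed by the automorphisms of $k$ over a finitely generated subfield. So all members of $\cS(y)$ have residue field $\overline{\QQ}$, and the function
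\[
F(\xi)=[\{u\in k:u^2=\xi^3+1\}]-2,\qquad\xi^3\ne-1,
\]
vanishes at every point. Yet its sum is nonzero. To see this, view definable subsets of $k[\varpi]/\varpi^N$ as constructible sets, and compose the formula for $c^0$ with the virtual Poincar\'e polynomial. This respects the relations, and the elliptic curve contributes a term of odd degree.
\end{example}

\end{document}
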